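# THE THRESHOLD FOR COINCIDENCE OF LYAPUNOV EXPONENTS IN WEAK RANDOM POTENTIALS

Claude

*Autonomous unpublished manuscript*

We compare the quenched and annealed Lyapunov exponents of a nearest-neighbor random walk on $\mathbb Z^d$ with drift in a weak nonnegative i.i.d. potential. For $d\ge4$, we determine the strength of disorder at which they separate, up to constants depending only on $d$. The result covers every drift and needs no moment assumption. It implies that the quenched and annealed critical drifts coincide at small disorder, which answers a question of Ioffe and Velenik. For $d=2,3$, we show that the two sets of critical drifts differ at any positive disorder.

## 1. Introduction and main results.

**1.1. *Random walk in random potential.*** For $h\in\mathbb R^d$, let $P_h$ be the law of the walk $(S(n))_{n\ge0}$ on $\mathbb Z^d$ which starts at the origin and has independent steps with distribution
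$$p_h(e)=\frac{e^{h\cdot e-\lambda_h}}{2d},\quad |e|=1,\qquad\text{where }\ \lambda_h=\log\Big(\frac1d\sum_{i=1}^d\cosh h_i\Big).$$
Let $(V_x)_{x\in\mathbb Z^d}$ be i.i.d. under $\mathbb P$, with values in $[0,\infty]$, $\operatorname{ess\,inf}V_x=0$ and $\mathbb P[V_x=0]<1$. For $\beta>0$, put $w_x=e^{-\beta V_x}$. The *quenched* and *annealed partition functions* are
$$Z^{\rm qu}_N=E_h\prod_{n=1}^Nw_{S(n)},\qquad Z^{\rm an}_N=\mathbb EZ_N^{\rm qu}.$$
Our hypotheses involve only the two numbers
$$\varepsilon=-\log\mathbb Ew_0,\qquad \sigma^2=\operatorname{Var}w_0 .$$
They satisfy $0<\sigma^2\le\mathbb E(1-w_0)\le\varepsilon$. We call the potential *weak* if $\mathbb Ew_0\ge1/2$.

**1.2. *Lyapunov exponents.*** Since $\mathbb Ew_0^{k+l}\ge\mathbb Ew_0^k\,\mathbb Ew_0^l$, the sequence $Z_N^{\rm an}$ is supermultiplicative. We set
$$m^{\rm an}(h)=-\lim_N\frac1N\log Z^{\rm an}_N,\qquad m^{\rm qu}(h)=-\operatorname*{ess\,sup}\ \limsup_N\frac1N\log Z_N^{\rm qu}.$$
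Then
$$Z_N^{\rm an}\le e^{-m^{\rm an}N},\qquad 0\le m^{\rm an}\le\varepsilon,\qquad m^{\rm an}\le m^{\rm qu}\le\lambda_h.\tag{1.1}$$
Here $m^{\rm an}\le m^{\rm qu}$ follows from the Borel–Cantelli lemma. For the last inequality, confine the walk to a large box on which, with positive probability, the potential is uniformly small.

For $*\in\{{\rm qu},{\rm an}\}$, the function $\Lambda^*(h)=\lambda_h-m^*(h)$ is convex, continuous and zero at the origin. For $\lambda\ge0$, put
$$K^*_\lambda=\{h:\Lambda^*(h)\le\lambda\},$$
so that $K^{\rm an}_\lambda\subset K^{\rm qu}_\lambda$. An $N$-step path visits at least $\|S(N)\|_1$ sites at positive times. Hence $e^{\lambda_hN}Z_N^{\rm an}\le E_0e^{h\cdot S(N)-\varepsilon\|S(N)\|_1}$, and
$$[-\varepsilon,\varepsilon]^d\subset K_0^{\rm an}.\tag{1.2}$$

THEOREM A (Zerner [19], Flury [4]). *If $\mathbb EV_0^d<\infty$, then $-N^{-1}\log Z_N^{\rm qu}\to m^{\rm qu}(h)$ almost surely. The support functions of $K_\lambda^{\rm qu}$ and $K^{\rm an}_\lambda$ are the quenched and annealed Lyapunov norms at killing rate $\lambda$. The annealed statement needs no moment assumption.*

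The boundaries of $K_0^{\rm qu}$ and $K_0^{\rm an}$ are the sets of *critical drifts*, which separate sub-ballistic from ballistic behavior. Mourrat [15] has extended the quenched theory to all potentials whose finite sites percolate. Our definition of $m^{\rm qu}$ makes the proofs below independent of these existence results.

Coincidence of the exponents at small disorder was conjectured by Sznitman [17]. Flury [5] proved it for $d\ge4$, $\mathbb EV_0^d<\infty$, a drift $h\neq0$ along an axis and $\beta\le\beta_0(h)$. Zygouras [20] treated all directions, for $\lambda>0$ and $\beta\le\beta_0(\lambda)$. Ioffe and Velenik [7] removed the moment assumption and proved convergence of the ratio of the point-to-hyperplane partition functions, again for fixed $\lambda>0$. At $\lambda=0$, the two exponents are known to agree to leading order as $\beta\to0$ [11, 14]. For $d=2,3$ and $\lambda>0$, Zygouras [21] proved that they differ.

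In [9], Sections 1.2 and 1.4, Ioffe and Velenik list three open questions:

1. For $d\ge4$, is $K_0^{\rm qu}=K_0^{\rm an}$ when $\beta$ is small?
2. For $d\ge4$, does one small $\beta$ give coincidence for all $\lambda>0$? (The introduction of [21] suggests this, without details, for the axis directions.)
3. Do the critical drifts coincide for $d=2,3$?

**1.3. *Main results and preliminaries.*** For $d\ge4$, let $h_{(1)}\ge\dots\ge h_{(d)}$ be the absolute values of the coordinates of $h$, and define
$$\Theta(h)=\big(1+h_{(3)}-h_{(4)}\big)\exp\Big(h_{(1)}-\frac{h_{(2)}+h_{(3)}}2\Big).$$
We have $1\le\Theta(h)\le e^{h_{(1)}-h_{(4)}}$. Our main result is the following.

THEOREM B. *Suppose $d\ge4$. There are $c_0,C_0\in(0,\infty)$, depending only on $d$, such that the following holds for every weak potential and every $h\in\mathbb R^d$.*

(a) *If $\sigma^2\Theta(h)\le c_0$, then $m^{\rm qu}(h)=m^{\rm an}(h)$.*

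(b) *If $\sigma^2\Theta(h)\ge C_0$, then $m^{\rm qu}(h)>m^{\rm an}(h)$.*

If $\operatorname{Var}V_0<\infty$, then $\sigma^2\sim\beta^2\operatorname{Var}V_0$ as $\beta\to0$. The best threshold $\beta_0(h)$ is then at least a constant times $\Theta(h)^{-1/2}$, and it has exactly this order when $\Theta(h)$ is large. For $h=te_1$, as in [5], the order is $e^{-t/2}$. On the main diagonal $\Theta=1$, so one threshold serves for drifts of every size. We do not know whether the window $c_0<\sigma^2\Theta(h)<C_0$ contains a single transition point.

COROLLARY C. *Suppose $d\ge4$, the potential is weak and $\lambda\ge0$. Then*
$$K_\lambda^{\rm qu}=K^{\rm an}_\lambda\ \text{ if }\ \sigma^2e^\lambda\le \frac{c_0}{2de^2},\qquad K_\lambda^{\rm qu}\ne K^{\rm an}_\lambda\ \text{ if }\ \sigma^2e^\lambda\ge C_0 .$$

The answer to the first question is therefore yes, for any finite potential at small $\beta$ and also for hard obstacles of small density. The answer to the second is no: coincidence breaks down at $\lambda=\log(1/\sigma^2)+O(1)$. The answer to the third is also no.

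THEOREM D. *Suppose $d\in\{2,3\}$. Then $K_0^{\rm qu}\neq K_0^{\rm an}$ for every $\beta>0$. More precisely, the quenched critical drift along an axis is strictly larger than the annealed one.*

Part (a) of Theorem B rests on a second moment estimate which holds up to and including the critical drifts. Put
$$\ell=\max(1,1/|h|),\qquad\Theta^*=\Theta(h)+\log\ell .$$

THEOREM E. *Suppose $d\ge4$, the potential is weak, $\sigma^2\Theta(h)\le c_0$ and $h\notin\operatorname{int}K_0^{\rm an}$. Then, for all $N$ and with $C$ depending only on $d$,*
$$\operatorname{Var}\big(Z^{\rm qu}_N/Z^{\rm an}_N\big)\le C\sigma^2\Theta^*\le 1/16 .$$
*If moreover $V_0\le\bar V<\infty$, then*
$$\mathbb E\big|\log Z_N^{\rm qu}-\log Z_N^{\rm an}\big|\le C\big(1+\beta\bar V\sqrt{\Theta^*}\big).$$

The last bound replaces the bound of order $1+\beta\sqrt N$ in [5] by one independent of $N$.

Heuristically, $\Theta^*$ bounds the expected number of intersections of two independent annealed paths, and each intersection contributes about $\sigma^2$ to the variance. Earlier proofs control the intersections through a mass gap for irreducible pieces, with constants depending on the killing rate. We use no mass gap. Instead, we expand the annealed weight into nonnegative terms, which turns the annealed two-point function into the Green function of a random walk. The Efron–Stein inequality then bounds the quenched intersection sum in terms of itself.

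PROOF OF THEOREM B(a). If $h\in K_0^{\rm an}$, the claim follows from (1.1). Otherwise, Theorem E gives $\mathbb P[Z_N^{\rm qu}\ge Z_N^{\rm an}/2]\ge3/4$ for every $N$. This event thus occurs infinitely often with positive probability, so that $m^{\rm qu}\le m^{\rm an}$. $\square$

PROOF OF COROLLARY C. If $K^{\rm qu}_\lambda\ne K^{\rm an}_\lambda$, then convexity and continuity give $h\in K_\lambda^{\rm qu}$ with $\lambda<\Lambda^{\rm an}(h)\le\lambda+1$. For this $h$ we have $\lambda_h\le\lambda+2$, so
$$\Theta(h)\le e^{h_{(1)}}\le2de^{\lambda_h}\le 2de^{\lambda+2}.$$
Under the first condition, this contradicts Theorem B(a).

For the second claim, let $t$ be maximal with $te_1\in K_\lambda^{\rm an}$. Then $\Lambda^{\rm an}(te_1)=\lambda$ and $\Theta(te_1)=e^t\ge e^\lambda$. Theorem B(b) gives $\Lambda^{\rm qu}(te_1)<\lambda$, so $t'e_1\in K_\lambda^{\rm qu}$ for some $t'>t$. $\square$

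Section 2 treats the annealed model, and Section 3 proves Theorem E. Theorem B(b) is proved in Section 4 and Theorem D in Section 5.

Several ingredients have precedents. A positive expansion of an attractive interaction gives a renewal structure for the polaron in [16]. Self-bounding inequalities are familiar from the lace expansion [13], and variance bounds through Green functions from homogenization [6]. Sections 4 and 5 use the fractional moment method of Lacoin [12], adapted to this model in [21], and the multilinear change of measure of Berger and Lacoin [1].

## 2. Renewal structure of the annealed model.

In Sections 2–4, we assume that $d\ge4$ and that the potential is weak. The constants $c,C$ depend only on $d$. By symmetry, we take $h\ne0$ with $h_1\ge\dots\ge h_d\ge0$. We write $m=m^{\rm an}(h)$ and $\rho_i=e^{h_i-h_1}$. Then
$$\frac{\rho_i}{2d}\le p_h(e_i)\le\rho_i,\qquad p_h(-e_i)\le e^{-h_1},\qquad\Theta(h)=\frac{1+\log(\rho_3/\rho_4)}{\sqrt{\rho_2\rho_3}}.\tag{2.1}$$
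For a path $\gamma$ of length $|\gamma|$, let $Q(\gamma)$ be the product of $q=e^mp_h$ over its steps. Define
$$A_n(x)=\sum_{\gamma:0\to x,\ |\gamma|=n}Q(\gamma)\,\mathbb E\prod_{i=1}^nw_{\gamma_i},\qquad a_n=\sum_xA_n(x)=e^{mn}Z_n^{\rm an}\le1 .$$

**2.1. *Marked paths.***

LEMMA 2.1. *There are functions $\pi_n\ge0$ on $\mathbb Z^d$ such that*
$$A_n=\sum_{k=1}^n\pi_k*A_{n-k},\qquad n\ge1 .$$
*They satisfy $\pi_1=e^{m-\varepsilon}p_h\ge p_h/2$ and $\sum_{n,x}\pi_n(x)\le1$. Each function $e^{-h\cdot x}\pi_n(x)$ is even in every coordinate.*

PROOF. Let $u_k=\mathbb Ew_0^k$, and define $f_k$ by $u_k=\sum_{j=1}^kf_ju_{k-j}$ for $k\ge1$. Since $(u_k)$ is log-convex, all $f_k$ are nonnegative. This is Kaluza's theorem [10], and it follows by induction from
$$u_kf_{k+1}=\sum_{j=1}^kf_j\,(u_{k+1}u_{k-j}-u_ku_{k+1-j}).$$

A *marking* of a path of length $n$ is a partition of the times $1,\dots,n$ into blocks, each consisting of successive visits to one site. Give it the weight $\prod_Bf_{\#B}$, where $B$ runs over the blocks. The number $u_k$ is the sum of $f_{k_1}\cdots f_{k_r}$ over all compositions $(k_1,\dots,k_r)$ of $k$. So the total weight of the markings of $\gamma$ is $\mathbb E\prod_{i=1}^nw_{\gamma_i}$.

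Call $t\in\{1,\dots,n-1\}$ a *cut* if no block meets both $[1,t]$ and $(t,n]$. Concatenation is a weight-preserving bijection from pairs of marked paths, of lengths $t$ and $n-t$, onto marked paths with a cut at $t$. Let $\pi_n(x)$ be the total weight, including the factor $Q(\gamma)$, of the marked paths from $0$ to $x$ of length $n$ without cuts. Splitting at the first cut gives the renewal equation. The formula for $\pi_1$ and the symmetry are immediate.

Finally, if the total mass of $(\pi_n)$ exceeded one, then $\sum_na_ns^n$ would diverge for some $s<1$. This is impossible because $a_n\le1$. $\square$

**2.2. *Intersections of annealed paths.*** Put $\Pi=\sum_n\pi_n$ and $\Gamma=\sum_nA_n=\sum_{j\ge0}\Pi^{*j}$.

PROPOSITION 2.2. *We have $\sum_x\Gamma(x)^2\le C\Theta^*$.*

PROOF. The function $\Pi'(x)=e^{-h_1x_1}\Pi(x)$ is even in $x_1$, and $\Pi'(e_1)\ge ce^{-h_1}$. Therefore
$$1\ge\sum_x\Pi'(x)\cosh(h_1x_1)\ge\sum_x\Pi'(x)+c(1-e^{-h_1})^2\ge\sum_x\Pi'(x)+c\ell^{-2}.$$
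It follows that
$$\sum_{x:\,x_1=0}\Gamma(x)\le\sum_{j\ge0}\Big(\sum_x\Pi'(x)\Big)^j\le C\ell^2.\tag{2.2}$$

For $s\in[1/2,1)$, the function $\Gamma_s=\sum_js^j\Pi^{*j}$ has Fourier transform $\hat\Gamma_s=(1-s\hat\Pi)^{-1}$. Write $k=(k_1,k')\in[-\pi,\pi]^d$. Since $\Pi\ge p_h/2$,
$$\operatorname{Re}\big(1-s\hat\Pi(k)\big)\ge s\sum_x\Pi(x)(1-\cos k\cdot x)\ge c\sum_{i=1}^d\rho_ik_i^2.\tag{2.3}$$
We have $|\hat\Gamma_s|^2=\operatorname{Re}\hat\Gamma_s/\operatorname{Re}(1-s\hat\Pi)$, and $\operatorname{Re}\hat\Gamma_s\ge0$. Integrating $\hat\Gamma_s$ over $k_1$ retains only the sites with $x_1=0$. By (2.2) and (2.3),
$$\int|\hat\Gamma_s(k)|^2\,dk_1\le\frac{C\ell^2}{\sum_{i\ge2}\rho_ik_i^2}.\tag{2.4}$$

If $|h|>1$, then $\ell=1$. Writing $1/a=\int_0^\infty e^{-at}dt$, we bound the integral of (2.4) over $k'$ by
$$C\int_0^\infty\prod_{i=2}^4(1+\rho_it)^{-1/2}\,dt\le C\,\frac{1+\log(\rho_3/\rho_4)}{\sqrt{\rho_2\rho_3}}=C\Theta(h).$$
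For this inequality, split the integral at $1/\rho_3$ and $1/\rho_4$.

If $|h|\le1$, then all $\rho_i\ge1/e$. We use (2.4) for $|k'|\le\ell^{-2}$, and elsewhere the bound $|\hat\Gamma_s|^2\le C|k|^{-4}$ from (2.3). This gives
$$\int|\hat\Gamma_s|^2\,dk\le C\ell^2\ell^{-2(d-3)}+C(1+\log\ell)\le C\Theta^*.$$
In both cases, apply Parseval's identity and let $s\uparrow1$. $\square$

## 3. Second moment of the quenched partition function.

**3.1. *Half-space Green functions.*** For a path $\gamma$, let $w(\gamma)=\prod_{0<i<|\gamma|}w_{\gamma_i}$. Set
$$G_n(x,y)=\sum_{\gamma:x\to y,\ |\gamma|=n}Q(\gamma)w(\gamma),\qquad U_n(x)=\sum_yG_n(x,y),\qquad U_n=U_n(0).$$
For $n\ge1$, we have
$$\mathbb EG_n(0,\cdot)=A_{n-1}*q,\qquad U_n=e^{mn}Z_{n-1}^{\rm qu}.\tag{3.1}$$

Let $\xi(x)=x\cdot h/|h|$. Define $G_n^+(x,y)$ and $U_n^+(x)$ in the same way, but with $w_v$ replaced by $1$ whenever $\xi(v)\le\xi(x)$. Define $G^-_n(x,y)$ by replacing $w_v$ by $1$ whenever $\xi(v)\ge\xi(y)$. We will use three properties, valid for each site $z$:

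- $G^-_\cdot(0,z)$ and $G^+_\cdot(z,\cdot)$ are independent.
- They dominate $G_\cdot(0,z)$ and $G_\cdot(z,\cdot)$, even when the latter are evaluated at $w_z=1$.
- $(G_n^-(0,z))_n$ and $(G_n^+(0,z))_n$ have the same law.

The last one follows from the map $\gamma\mapsto(z-\gamma_{n-i})_{0\le i\le n}$, which preserves $Q$.

Our aim is to bound $G^+$ in terms of $G$. We first remove a part of the drift. Fix $h_*\ge1$ with $\log(1+h_*^2/2d)\ge2$, and put
$$b=\min(|h|,h_*),\qquad h^\circ=h-bh/|h|,\qquad\kappa=\lambda_h-\lambda_{h^\circ}-m.$$
Then $1\le b\ell\le h_*$, and for a path $\gamma$ from $0$ to $y$,
$$Q(\gamma)=e^{b\xi(y)-\kappa|\gamma|}P_{h^\circ}(\gamma).\tag{3.2}$$
Since $\lambda_h\ge\log(1+|h|^2/2d)$, convexity of $\lambda_h$ and (1.1) give
$$\begin{aligned}&\kappa\ge1&&\text{if }|h|>h_*,\\&h^\circ=0,\quad\kappa=\lambda_h-m\ge0,\quad\kappa+\varepsilon\ge c\ell^{-2}&&\text{if }|h|\le h_*.\end{aligned}\tag{3.3}$$

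For a path starting at $0$, define $s_1=0$ and
$$t_j=\min\{n>s_j:\xi(\gamma_n)>2\ell\},\qquad s_{j+1}=\min\{n>t_j:\xi(\gamma_n)\le\ell\}.$$
Let $\Sigma=\{0<\xi\le\ell\}$, and let $w^\Sigma(\gamma)$ consist of those factors of $w(\gamma)$ whose sites lie in $\Sigma$. Let $\nu_k(v)$ be the sum of $Q(\gamma)w^\Sigma(\gamma)$ over the paths from $0$ to $v$ of length $k$ for which $k$ is one of the times $t_j$. Put $|\nu|=\sum_{k,v}\nu_k(v)$. Finally, let $\tilde G_n\le G_n$ be the sum restricted to paths contained in $\{\xi>\ell\}$, and let
$$G_n^0(y)=q^{*n}(y)1_{\{\xi(y)\le2\ell\}}.$$

A path which ends in $\{\xi>2\ell\}$ stays in $\{\xi>\ell\}$ after its last time $t_j$. Splitting there yields
$$G_n^+(0,y)\le G_n^0(y)+\sum_{k=1}^n\sum_v\nu_k(v)\,\tilde G_{n-k}(v,y).\tag{3.4}$$
The families $\nu$ and $\tilde G$ are independent.

LEMMA 3.1. (a) *$\sum_yG_n^0(y)\le Ce^{-\kappa n}$ and $\sum_v\nu_n(v)\le Ce^{-\kappa n}$.*

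(b) *$\sum_y\big(\sum_nG_n^0(y)\big)^2\le C\Theta^*$.*

(c) *$\mathbb E|\nu|^2\le C$.*

PROOF. Part (a) follows from (3.2), since the endpoints satisfy $\xi\le3\ell$. If $|h|>h_*$, then $\kappa\ge1$, and (b) and (c) follow from (a). We thus assume $|h|\le h_*$.

(b) Let $g(y)\le C(1+|y|)^{2-d}$ be the Green function of the simple random walk. The sum in question is at most
$$C\sum_{\xi(y)\le2\ell}e^{2\xi(y)/\ell}g(y)^2,\qquad\text{and}\qquad g(y)^2\le C(1+|y|)^{-d}.$$
The ball $|y|\le\ell$ contributes at most $C(1+\log\ell)$. For $r\ge\ell$, the shell $r<|y|\le2r$ contributes at most $C\ell r^{d-1}r^{-d}$. Summing over $r=2^i\ell$ proves (b).

(c) Under $P_0$, the process $\xi(S(n))$ is a symmetric walk whose steps are bounded by $1$ and have variance $1/d$. By (3.2),
$$|\nu|\le C\sum_{j\ge1}X_j,\qquad X_j=E_0\big[e^{-\kappa t_j}w^\Sigma(S[0,t_j])\big].$$
The $X_j$ lie in $[0,1]$ and decrease in $j$, so $\||\nu|\|_{L^2}\le C\sum_j(\mathbb EX_j)^{1/2}$. Let $R_j\le t_j$ be the number of distinct sites of $\Sigma$ visited before $t_j$. Since $\mathbb Ew_0^l\le e^{-\varepsilon}$ for $l\ge1$, (3.3) gives
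$$\mathbb EX_j\le E_0e^{-(\kappa+\varepsilon)R_j}\le E_0e^{-cR_j/\ell^2}.\tag{3.5}$$

For $j\ge2$, let $T_j$ be the time spent in $\Sigma$ during $[s_j,t_j)$. We claim that, given the walk up to time $s_j$,
$$E_0T_j\ge c\ell^2,\qquad E_0T_j^2\le C\ell^4.\tag{3.6}$$
By the Berry–Esseen theorem, the walk started anywhere in $\Sigma$ enters $\{\xi>2\ell\}$ within $C\ell^2$ steps with probability at least $1/4$. This gives the second bound.

For the first, note that $\xi(S(s_j))\in(\ell-1,\ell]$. Thus $T_j\ge1$, which suffices if $\ell<8$. If $\ell\ge8$, optional stopping shows that the walk enters $\{\xi\le\ell/2\}$ before $t_j$ with probability at least $1/2$. By Kolmogorov's inequality, with probability at least $1/2$, the value of $\xi$ then changes by less than $\ell/4$ during the next $\lfloor\ell^2/32\rfloor$ steps. This proves (3.6).

Now consider the time interval $[s_{i+1},t_{i+k})$ with $i\ge1$. Let $R$ be the number of distinct sites of $\Sigma$ visited in it, and let $T=T_{i+1}+\dots+T_{i+k}$. Then $R\le T$. Given the past, the strong Markov property at first visits gives $E_0T\le g(0)E_0R$. By (3.6) and the Paley–Zygmund inequality, $R\ge ck\ell^2$ with conditional probability at least $c$.

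There are $k$ disjoint intervals of this kind before $t_{k^2+1}$. Hence (3.5) yields $\mathbb EX_{k^2+1}\le(1-c)^k+e^{-ck}$, and (c) follows. $\square$

**3.2. *A self-bounding inequality.*** Define
$$B_N^2=\sum_y\mathbb E\Big(\sum_{n\le N}G_n(0,y)\Big)^2,\qquad D_N=\max_{n\le N}\|U_n\|_{L^2},$$
and define $B_N^+$ and $D_N^+$ likewise from $G^+$. In (3.4), condition on the potential in $\Sigma$ and apply Minkowski's inequality. By translation invariance and Lemma 3.1, for $N\ge1$,
$$B_N^+\le C\big(\sqrt{\Theta^*}+B_{N-1}\big),\qquad D_N^+\le C(1+D_{N-1}).\tag{3.7}$$

Let $F$ be a polynomial in the variables $w_z$ with nonnegative coefficients, and write $\partial_zF$ for its derivative in $w_z$, evaluated at $w_z=1$. This is a Lipschitz constant for $F$ as a function of $w_z\in[0,1]$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}F\le\sigma^2\sum_z\mathbb E(\partial_zF)^2.\tag{3.8}$$

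PROPOSITION 3.2. *There is $c_1=c_1(d)>0$ such that $\sigma^2\Theta^*\le c_1$ implies*
$$\sup_n\sum_z\mathbb E(\partial_zU_n)^2\le C\Theta^*.$$

PROOF. Differentiation in $w_z$ selects one visit to $z$. Splitting the path at this visit gives
$$\partial_zG_n(0,y)\le\sum_{k=1}^{n-1}G_k^-(0,z)\,G^+_{n-k}(z,y).\tag{3.9}$$
Apply (3.8) to $\sum_{n\le N}G_n(0,y)$ and sum over $y$. By (3.1) and Proposition 2.2, the squared means sum to at most $C\Theta^*$. By (3.9) and the three properties of $G^\pm$, the variances sum to at most $\sigma^2(B_N^+)^4$. With (3.7), we obtain, for some $C_1\ge1$,
$$B_N^2\le C_1\Theta^*+C_1\sigma^2\big(\Theta^*+B_{N-1}^2\big)^2 .$$
We have $B_0=1$. If $c_1(1+2C_1)^2\le1$, induction gives $B_N^2\le2C_1\Theta^*$, and hence $(B_N^+)^2\le C\Theta^*$, for all $N$.

Next, sum (3.9) over $y$, condition on the potential in $\{\xi<\xi(z)\}$ and use Minkowski's inequality. This gives
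$$\sum_z\mathbb E(\partial_zU_n)^2\le(B_n^+)^2(D_n^+)^2\le C\Theta^*(1+D_{n-1})^2.\tag{3.10}$$
Since $\mathbb EU_n\le e^m\le2$, (3.8) implies $D_n\le2+C\sqrt{c_1}(1+D_{n-1})$. For small $c_1$, induction gives $D_n\le3$. Insert this in (3.10). $\square$

**3.3. *Size of the annealed partition function.***

LEMMA 3.3. *If $h\notin\operatorname{int}K_0^{\rm an}$, then $a_n\ge c$ for all $n$.*

PROOF. Each $a_n$ is continuous in $h$, so we may assume $h\notin K_0^{\rm an}$. Then $\kappa>0$ by (3.3).

We have $a_n\le\mathbb EU_n\le2a_n$, by (3.1) and $a_n\ge a_1a_{n-1}$. Put $\bar\nu_j=\mathbb E\sum_v\nu_j(v)$. Splitting a path at time $n$, and using (3.4), we get for $n,k\ge1$
$$a_{n+k}\le\mathbb EU_n^+\,\mathbb EU_k^+,\qquad\mathbb EU_n^+\le Ce^{-\kappa n}+2\sum_{j=1}^n\bar\nu_ja_{n-j}.\tag{3.11}$$

We first argue as in [5], Lemma 3.4. We have $a_{n-j}\le a_n/a_j$, $a_j=e^{-o(j)}$ and $\bar\nu_j\le Ce^{-\kappa j}$. So $\mathbb EU_n^+\le La_n$ for some finite $L$, which may depend on $h$ and on the potential. The sequence $L^2a_n$ is then submultiplicative with exponential rate zero, whence $a_n\ge L^{-2}$.

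It follows that $\bar\pi_n=\sum_x\pi_n(x)$ is a probability distribution, with $\bar\pi_1\ge1/2$. By the renewal theorem, $a_n\to a_\infty=(\sum_nn\bar\pi_n)^{-1}>0$. Let $n,k\to\infty$ in (3.11) and use $\sum_j\bar\nu_j\le C$. This gives $a_\infty\le Ca_\infty^2$, that is, $a_\infty\ge c$.

The last step is a bound of Bloomfield's type [2]. Let $\tau_0,\tau_1,\dots$ be independent with law $\bar\pi$, and run the renewal process by jumping from $i$ to $i+\tau_i$. It hits $n$ if $\tau_i\le n-i$ for all $i<n$. Therefore
$$a_n\ge\prod_{j\ge1}\big(1-P[\tau_0>j]\big)\ge e^{-2E\tau_0}=e^{-2/a_\infty}\ge c.\qquad\square$$

PROOF OF THEOREM E. By (1.2), $|h|\ge\varepsilon\ge\sigma^2$. Also $\sigma^2\le c_0$. For $c_0\le1/e$, this gives
$$\sigma^2\Theta^*\le c_0+c_0\log(1/c_0),$$
which is as small as we wish. By (3.1), the ratio $W=Z_N^{\rm qu}/Z_N^{\rm an}$ equals $U_{N+1}/(e^ma_N)$. Proposition 3.2 and Lemma 3.3 yield $\sum_z\mathbb E(\partial_zW)^2\le C\Theta^*$, and (3.8) gives the variance bound.

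For the second claim we follow the idea of [3]. The function $\log W$ is convex in finitely many variables $V_z\in[0,\bar V]$. With probability at least $1/2$, we have $W\ge1/2$ and $\sum_z(\partial_zW)^2\le C\Theta^*$. On this event, the gradient of $\log W$ in the variables $V_z$ has norm at most $M=C\beta\sqrt{\Theta^*}$. By convexity, the event lies at distance at least $s/M$ from the convex set $\mathcal C_s=\{\log W\le-\log2-s\}$.

Talagrand's inequality ([18], Theorem 6.1) implies that every convex set $\mathcal C$ satisfies
$$\mathbb P[\mathcal C]\,\mathbb E\exp\big(\operatorname{dist}(V,\mathcal C)^2/4\bar V^2\big)\le1.$$
Thus $\mathbb P[\mathcal C_s]\le2\exp(-s^2/4\bar V^2M^2)$. Integrate over $s>0$, and use $\mathbb E\log^+W\le\mathbb EW=1$. $\square$

## 4. Separation of the exponents for large drifts.

**4.1. *Coarse graining.*** This subsection applies to any $d\ge2$ and any potential. Index the environment by $\mathbb Z\times\mathbb Z^{d-1}$, and call the first coordinate the *level*. Let $\Phi(x,x')\ge0$, for $x,x'\in\mathbb Z^{d-1}$, be a random kernel which depends only on the levels $1,\dots,T$ and is covariant under shifts of $\mathbb Z^{d-1}$. Let $\Phi_i$ be its shift by $(i-1)T$ levels, and put
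$$F_j=(\Phi_1\cdots\Phi_j)(0,\mathbb Z^{d-1}).$$
Tile $\mathbb Z^{d-1}$ by the boxes $I_y=\prod_i[y_iL_i,(y_i+1)L_i)$, where $L_i\in\mathbb N$.

LEMMA 4.1. *For every $C_*<\infty$ there is $\delta>0$ with the following property. Suppose that*

(i) *$\sum_y\big(\max_{x\in I_0}\mathbb E\Phi(x,I_y)\big)^{9/10}\le C_*$;*

(ii) *some event $\mathcal A$, depending on the levels $1,\dots,T$, satisfies $\mathbb P[\mathcal A]\le\delta$ and $\max_{x\in I_0}\mathbb E[\Phi(x,\mathbb Z^{d-1});\mathcal A^c]\le\delta$.*

*Then, almost surely, $F_j\le e^{-j}$ for all large $j$.*

PROOF. Put $g=\delta^{1/19}1_{\mathcal A}+1_{\mathcal A^c}$ and $\psi(y)=\max_{x\in I_0}\mathbb E[g\,\Phi(x,I_y)]$. Then $\mathbb Eg^{-19}\le2$ and $\psi\le\delta^{1/19}C_*^{10/9}+\delta$.

Split $F_j$ into terms $F_j(y_1,\dots,y_j)$ according to the boxes containing the successive endpoints, and set $y_0=0$. Let $g_i$ be $g$ shifted by $(i-1)T$ levels and by the vector taking $I_0$ to $I_{y_{i-1}}$. Hölder's inequality and independence give
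$$\mathbb EF_j(y)^{19/20}\le\Big(\mathbb E\prod_ig_i^{-19}\Big)^{1/20}\Big(\mathbb E\Big[F_j(y)\prod_ig_i\Big]\Big)^{19/20}\le\prod_{i=1}^j2\psi(y_i-y_{i-1})^{19/20}.$$
Summing, we get $\mathbb EF_j^{19/20}\le(2C_*\sup\psi^{1/20})^j$, which is at most $e^{-2j}$ for small $\delta$. Conclude by the Borel–Cantelli lemma. $\square$

**4.2. *Reduction to a directed polymer.*** Assume $\sigma^2\Theta(h)\ge C_0$, and write $\rho=\rho_4$. Then $e^{-h_1}\le\rho\le1/\Theta(h)\le1/C_0$. For a constant $\eta\in(0,1/2]$ to be chosen, and $C_0\ge1/\eta$, set
$$T=2\lfloor\eta/\rho\rfloor\in[\eta/\rho,2\eta/\rho],\qquad\theta=\varepsilon+\frac1{2T}\le1.$$
The constants $c,C$ will not depend on $\eta$.

We give the site $x$ the level $x_1+\dots+x_d$ and the transverse position $(x_2,\dots,x_d)$. Let $H_n$ be the hitting time of level $n$. By (2.1), a step lowers the level with probability at most $d\rho$. Hence $P_h[H_1=2j+1]\le(4d\rho)^j$.

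Call the first passage to level $1$ *regular* if it consists of a single step $e_1$, $e_2$ or $e_3$. For large $C_0$, the preceding bound and (2.1) give
$$E_h[e^{2H_1};\text{not regular}]\le C\rho,\qquad\phi:=E_he^{\theta H_1}\le e^{\theta+C\rho}.\tag{4.1}$$
Let $\hat p$ be the law of the transverse position of $S(H_1)$ under the measure $\phi^{-1}e^{\theta H_1}P_h$. Let $(X_n)$ be a walk on $\mathbb Z^{d-1}$ with step distribution $\hat p$, and write $\hat E_x$ for its expectation when it starts at $x$. Set
$$\hat W_n=\hat E_0\prod_{i=1}^ne^\varepsilon w_{(i,X_i)},\qquad\Phi(x,x')=\hat E_x\Big[\prod_{i=1}^Te^\varepsilon w_{(i,X_i)};X_T=x'\Big].$$
Then $\hat W_{jT}=F_j$. Keeping the potential only at the times $H_i$, we obtain
$$Z_N^{\rm qu}\le\sum_{n\ge0}E_h\Big[\prod_{i=1}^nw_{S(H_i)};H_{n+1}>N\Big]\le e^{-\theta N}\sum_{n\ge0}\phi^{n+1}e^{-\varepsilon n}\hat W_n.\tag{4.2}$$

Let $p$ be the transverse law of a regular step. It is supported on $0,e_2,e_3$, with masses comparable to $1,\rho_2,\rho_3$. Denote its mean by $v$. By (4.1),
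$$\hat p=(1-\alpha)p+\alpha\tilde p,\qquad\alpha\sum_x\tilde p(x)e^{\|x\|_1}\le C\rho,\tag{4.3}$$
for some probability $\tilde p$.

Choose $L_i=\lceil\sqrt{1+\rho_iT}\rceil$ for $i=2,3$ and $L_i=1$ for $i\ge4$. For $|t|\le1$, (4.3) gives
$$\hat E_0e^{t(X_{1,i}-v_i)}\le1+C\rho_it^21_{\{i\le3\}}+C\rho.$$
As $\rho T\le1$, it follows that $\hat E_0\exp(|X_{T,i}-Tv_i|/L_i)\le C$. So $\max_{x\in I_0}\mathbb E\Phi(x,I_y)\le Ce^{-\|y-y^*\|_\infty}$, where $y_i^*=Tv_i/L_i$. Condition (i) of Lemma 4.1 therefore holds with $C_*$ depending only on $d$.

PROPOSITION 4.2. *Given $\delta>0$, condition (ii) of Lemma 4.1 holds if $\eta$ is small enough and then $C_0$ is large enough, depending only on $d$, $\delta$ and $\eta$.*

PROOF OF THEOREM B(b). We have $\hat W_n\le e^{\varepsilon T}F_j$ for $jT\le n<(j+1)T$. Lemma 4.1 and Proposition 4.2 thus give $\sup_ne^{n/T}\hat W_n<\infty$ almost surely. By (4.1), $\phi e^{-\varepsilon-1/T}\le e^{C\rho-1/(2T)}<1$ when $\eta$ is small. The last series in (4.2) then converges, and $m^{\rm qu}\ge\theta>\varepsilon\ge m^{\rm an}$. $\square$

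**4.3. *The change of measure.*** Let $p_n=p^{*n}$ and $r(n)=\big((1+\rho_2n)(1+\rho_3n)\big)^{-1/2}$. Then
$$cr(n)\le\sum_xp_n(x)^2\le\max_xp_n(x)\le Cr(n).\tag{4.4}$$
The upper bound follows by Fourier inversion, since the characteristic function of $p$ has modulus at most $\exp(-c\rho_2k_2^2-c\rho_3k_3^2)$. For the lower bound, Chebyshev's inequality shows that $p_n$ puts mass at least $1/2$ on a set of at most $C/r(n)$ points.

PROOF OF PROPOSITION 4.2. Let $\zeta_z=(w_z-\mathbb Ew_z)/\sigma$. For a path $X$, let $\mathbb P^X$ have density $\prod_{n=1}^Te^\varepsilon w_{(n,X_n)}$ with respect to $\mathbb P$. Under $\mathbb P^X$, the $\zeta_z$ are independent with variance at most $2$. Their mean is $\mu=e^\varepsilon\sigma$ on the path and $0$ off it. We need to make both $\mathbb P[\mathcal A]$ and
$$\mathbb E[\Phi(x,\mathbb Z^{d-1});\mathcal A^c]=\hat E_x\mathbb P^X[\mathcal A^c]$$
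small.

*The event.* Take $M\ge2$ and integers $k\ge0$, $u\ge1$ with $ku\le T/2$. Put $R=\sum_{n=1}^u\sum_xp_n(x)^2$, and assume $\mu^2R\ge1$ if $k\ge1$. Let $\mathcal D$ be the set of $(n,x)$ with $1\le n\le T/2$, $|x_i-nv_i|\le ML_i$ for $i=2,3$, and $x_i=0$ for $i\ge4$. Then $\#\mathcal D\le CM^2T/r(T)$. For points $z_i=(n_i,x^i)$, define
$$f(z_0,\dots,z_k)=1_{\mathcal D}(z_0)\prod_{i=1}^kp_{n_i-n_{i-1}}(x^i-x^{i-1})1_{\{1\le n_i-n_{i-1}\le u\}}.$$
Set
$$Y=\sum_{z_0,\dots,z_k}f(z_0,\dots,z_k)\,\zeta_{z_0}\cdots\zeta_{z_k},\qquad\mathcal M=\tfrac14\mu^{k+1}TR^k,\qquad\mathcal A=\{Y\ge\mathcal M/2\}.$$
Our errors will be expressed through
$$\delta_1=\frac{4^kM^2}{\mu^2Tr(T)(\mu^2R)^k},\qquad\delta_2=(C_2k)^k\,\frac uT\,1_{\{k\ge1\}},$$
with $C_2=C_2(d)$ large. Since $\mathbb EY^2=\#\mathcal D\,R^k$, we have $\mathbb P[\mathcal A]\le C\delta_1$.

*The mean under $\mathbb P^X$.* By (4.3), outside an event of probability $C\eta$, the first $T$ steps of $X$ can be coupled to those of a $p$-walk. By Kolmogorov's inequality, a $p$-walk started in $I_0$ stays in $\mathcal D$ up to time $T/2$ with probability at least $1-C/M^2$. In that case, $\mathbb E^XY=\mu^{k+1}\sum_{n=1}^{T/2}\chi_n$, where
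$$\chi_n=\sum_{n=n_0<\dots<n_k}\ \prod_{i=1}^kp_{n_i-n_{i-1}}(X_{n_i}-X_{n_{i-1}})1_{\{n_i-n_{i-1}\le u\}}.$$
If $k=0$, then $\chi_n=1$. If $k\ge1$, then for the $p$-walk $\chi_n$ has mean $R^k$ and is at most $(CR)^k$, by (4.4). Also, $\chi_n$ and $\chi_{n'}$ are independent when $|n-n'|\ge ku$. By Chebyshev's inequality, $\mathbb E^XY\ge\mathcal M$ outside a set of paths of probability $C(\eta+M^{-2}+\delta_2)$.

*The variance under $\mathbb P^X$.* Fix any path $X$. Write each $\zeta_z$ as its mean plus a centered variable $\zeta_z'$. Then
$$Y-\mathbb E^XY=\sum_{\emptyset\ne J\subset\{0,\dots,k\}}\ \sum_{(z_i)_{i\in J}}f_J\big((z_i)_{i\in J}\big)\prod_{i\in J}\zeta'_{z_i}.$$
Here $j=k+1-\#J$, and $f_J$ is $\mu^j$ times the sum of $f$ over the levels $(n_i)_{i\notin J}$, with $z_i=(n_i,X_{n_i})$ for $i\notin J$. Orthogonality and the Cauchy–Schwarz inequality give
$$\operatorname{Var}^XY\le4^{k+1}\sum_J\|f_J\|_2^2 .$$
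The term with $j=0$ contributes at most $C\delta_1\mathcal M^2$.

For $1\le j\le k$, expand $\|f_J\|_2^2$ as a sum over two chains, with levels $(n_i)$ and $(n_i')$, which share the points indexed by $J$. In the first chain, bound every kernel by $Cr(n_i-n_{i-1})$. In the second, drop the indicator of $\mathcal D$ and sum over the shared transverse positions. By the Chapman–Kolmogorov equation, $j-1$ kernels remain, joining consecutive indices outside $J$. Bound these by (4.4) as well.

Given $(n_i)$, the first level $n_i'$ with $i\notin J$ has at most $3ku$ possible values, because the chains share a point. Each further such level contributes at most $C\sum_{n\le ku}r(n)\le CkR$. The sum over $(n_i)$ then contributes at most $T(CR)^k$. Hence
$$\|f_J\|_2^2\le3ku\,\mu^{2j}(CkR)^{j-1}\,T(CR)^k\le(Ck)^k\,\frac uT\,(\mu^2R)^{j-k-1}\mathcal M^2 .$$
Altogether $\operatorname{Var}^XY\le C(\delta_1+\delta_2)\mathcal M^2$, and therefore
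$$\mathbb P[\mathcal A]+\max_{x\in I_0}\hat E_x\mathbb P^X[\mathcal A^c]\le C\big(\eta+M^{-2}+\delta_1+\delta_2\big).\tag{4.5}$$

*Choice of the parameters.* Fix $\eta$ and $M$ so that the first two terms in (4.5) contribute at most $\delta/2$. Put $\Delta=1+\log(\rho_3/\rho)$. Since $\eta/\rho\le T\le1/\rho$, we have
$$\mu^2Tr(T)\ge\frac{\eta\sigma^2}{2\sqrt{\rho_2\rho_3}}\ge\frac{\eta C_0}{2\Delta}.\tag{4.6}$$

If $\Delta$ exceeds a large constant $\Delta_0$, take $k=\lceil\log\Delta\rceil$ and $u=\lfloor(\rho\rho_3)^{-1/2}\rfloor$. Then $u/T\le\eta^{-1}e^{(1-\Delta)/2}$. So $ku\le T/2$, and $\delta_2$ is as small as we wish, once $\Delta_0$ is large. Summing (4.4) over $1/\rho_3\le n\le u$ gives $R\ge c\Delta/\sqrt{\rho_2\rho_3}=c\Theta(h)$. For large $C_0$, we thus have $\mu^2R\ge4e$, and (4.6) yields $\delta_1\le2M^2/(\eta C_0)$.

If $\Delta\le\Delta_0$, take $k=0$. Then $\delta_2=0$ and $\delta_1\le2M^2\Delta_0/(\eta C_0)$. In both cases, (4.5) is at most $\delta$ for large $C_0$. $\square$

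## 5. Critical drifts in dimensions two and three.

Now let $d\in\{2,3\}$ and let $\beta>0$ be arbitrary. Constants may depend on the law of $w_0$. The level of a site is its first coordinate. We write $H_n$ for the hitting time of level $n$ and $X_n$ for the transverse position at that time.

Let $t>0$ satisfy $te_1\in\partial K_0^{\rm an}$. By Theorem B of Ioffe and Velenik [8], $\partial K_0^{\rm an}$ is locally analytic for every $d\ge2$. By symmetry, its normal at $te_1$ is $e_1$. Hence
$$(t-C|s|^2,s)\in K_0^{\rm an}\qquad\text{for }s\in\mathbb R^{d-1},\ |s|\le c.\tag{5.1}$$
On paths from the origin stopped at $H_n$, define the measure
$$\mathcal Q_n(\gamma)=e^{tn}P_0(\gamma)\,\mathbb E\prod_{i:\ \gamma_i\text{ has positive level}}w_{\gamma_i}.$$

LEMMA 5.1. *For all $n\ge1$, we have $\sum_\gamma\mathcal Q_n(\gamma)\big(1+|X_n|/\sqrt n\big)^{1/4}\le C$.*

PROOF. For $h\in K_0^{\rm an}$, we have
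$$\mathbb EE_0\Big[e^{h\cdot S(H_n)}\prod_{i=1}^{H_n}w_{S(i)}\Big]\le1.\tag{5.2}$$
Otherwise, finitely many stopped paths would already have total weight larger than one. Concatenating them would make $\sum_{k\le N}e^{\lambda_hk}Z_k^{\rm an}$ grow exponentially, contrary to (1.1).

Split $\gamma$ at its last visit to level $1$. In the first piece, keep only the potential on that level. The two pieces then see independent potentials. For the second piece, use (5.1) and (5.2) with $s=\pm ce_i/\sqrt n$. This shows that its transverse displacement, divided by $\sqrt n$, has a bounded exponential moment.

For the first piece, let $\Xi_1,\Xi_2,\dots$ be the transverse positions at the successive visits to level $1$, and let $R_j=\#\{\Xi_1,\dots,\Xi_j\}$. It remains to show that
$$\sum_jE_0\big[e^{-\varepsilon R_j}(1+|\Xi_j|)^{1/4}\big]<\infty.\tag{5.3}$$
The times between visits have a finite moment of order $1/4$, so $E_0|\Xi_j|^{1/2}\le Cj$. The process $\Xi$ is a nondegenerate random walk, so its $j$-step transition probabilities are at most $Cj^{-1/2}$. In $k^2$ steps, the sum of its squared local times therefore has mean at most $Ck^3$. By the Markov and Cauchy–Schwarz inequalities, it visits at least $ck$ sites in these steps with probability at least $1/2$.

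Using $k$ independent stretches, we get $E_0e^{-\varepsilon R_{k^3}}\le Ce^{-ck}$. The Cauchy–Schwarz inequality now gives (5.3). $\square$

PROOF OF THEOREM D. We apply Lemma 4.1 with $L_i=\lceil\sqrt T\rceil$. The kernel $\Phi(x,x')$ is the sum of $e^{tT}P_0(\gamma)\prod w_{\gamma_i}$ over the paths from $(0,x)$, stopped at $H_T$, which end at $(T,x')$. The product runs over the visits to positive levels.

Lemma 5.1 gives $\sum_y(1+|y|)^{1/4}\max_{x\in I_0}\mathbb E\Phi(x,I_y)\le C$. Since $\sum_y(1+|y|)^{-9/4}$ converges on $\mathbb Z^{d-1}$, Hölder's inequality yields condition (i), uniformly in $T$.

For condition (ii), take $M\ge1$, $u\ge2$ and an even $T\ge2u$. With $\zeta_z$ and $\mu$ as in Section 4.3, let
$$\mathcal D=\{(n,x):1\le n\le T/2,\ |x|\le(M+2)\sqrt T\},$$
$$Y=\sum_{z\in\mathcal D}\sum_{i=1}^u\sum_{|x|\le M\sqrt i}\frac1i\,\zeta_z\zeta_{z+(i,x)},\qquad\mathcal M=\tfrac14\mu^2T\log u,\qquad\mathcal A=\{Y\ge\mathcal M/2\}.$$
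Since $d\le3$, we have $\mathbb EY^2\le CM^4T^2\log u$. Thus $\mathbb P[\mathcal A]\le CM^4/\log u$.

Fix $x\in I_0$. Let $\mathbb P^\gamma$ be $\mathbb P$ tilted by the normalized weight of the path $(0,x)+\gamma$. Then
$$\mathbb E[\Phi(x,\mathbb Z^{d-1});\mathcal A^c]=\sum_\gamma\mathcal Q_T(\gamma)\,\mathbb P^\gamma[\mathcal A^c].$$
Under $\mathbb P^\gamma$, the $\zeta_z$ are independent and bounded by $1/\sigma$. On the set $\mathcal R$ of visited sites of positive level, their mean is at least $\mu$, because $\mathbb Ew_0^{l+1}/\mathbb Ew_0^l$ increases in $l$. Elsewhere their mean is zero.

For $1\le n\le T/2$ and $1\le i\le u$, call $(n,i)$ *good* if $|X_n|\le M\sqrt T$ and $|X_{n+i}-X_n|\le M\sqrt i$. Then
$$\mathbb E^\gamma Y\ge\mu^2\sum_{(n,i)\text{ good}}\frac1i .$$
Split $\gamma$ at $H_n$ and $H_{n+i}$, and discard in each piece the potential at or below its starting level. This bounds $\mathcal Q_T$ by $\mathcal Q_n\otimes\mathcal Q_i\otimes\mathcal Q_{T-n-i}$, with $\mathcal Q_0$ the unit mass on the trivial path. By Lemma 5.1, a given pair fails to be good on a set of $\mathcal Q_T$-mass at most $CM^{-1/4}$. By Markov's inequality, $\mathbb E^\gamma Y\ge\mathcal M$ outside a set of mass $CM^{-1/4}$.

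Center the variables $\zeta_z$ under $\mathbb P^\gamma$. The quadratic part of $Y$ has variance at most $CM^4T^2\log u$. The coefficients of the linear part are bounded by a constant $C_{M,u}$, and they vanish at distance more than $C_{M,u}$ from $\mathcal R$. So the linear part has variance at most $C'_{M,u}\#\mathcal R$. The paths with $\#\mathcal R>2tT/\varepsilon$ have $\mathcal Q_T$-mass at most $e^{-tT}$. Chebyshev's inequality now gives
$$\mathbb E[\Phi(x,\mathbb Z^{d-1});\mathcal A^c]\le CM^{-1/4}+\frac{CM^4}{\log u}+\frac{C''_{M,u}}T+e^{-tT}.$$
Choosing $M$, then $u$, then $T$ large, we obtain condition (ii).

Hence, almost surely, $F_j\le e^{-j}$ for large $j$. Splitting at the times $H_{iT}$ shows that $e^{tjT}E_0\prod_{i=1}^{H_{jT}}w_{S(i)}\le F_j$. Let $t'=t+1/(2T)$, and sort the $N$-step paths by the level of their endpoint. For the drift $t'e_1$, we get
$$e^{\lambda_{t'e_1}N}Z_N^{\rm qu}\le e^{t'T}\Big(1+\sum_{j\ge1}e^{j/2}F_j\Big).$$
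The right-hand side is almost surely finite and does not depend on $N$. Thus $t'e_1\in K_0^{\rm qu}\setminus K_0^{\rm an}$. $\square$

## REFERENCES

[1] BERGER, Q. and LACOIN, H. (2017). The high-temperature behavior for the directed polymer in dimension 1+2. *Ann. Inst. H. Poincaré Probab. Statist.* **53** 430–450.

[2] BLOOMFIELD, P. (1971). Lower bounds for renewal sequences and $p$-functions. *Z. Wahrsch. Verw. Gebiete* **19** 271–273.

[3] CARMONA, P. and HU, Y. (2002). On the partition function of a directed polymer in a Gaussian random environment. *Probab. Theory Related Fields* **124** 431–457.

[4] FLURY, M. (2007). Large deviations and phase transition for random walks in random nonnegative potentials. *Stochastic Process. Appl.* **117** 596–612.

[5] FLURY, M. (2008). Coincidence of Lyapunov exponents for random walks in weak random potentials. *Ann. Probab.* **36** 1528–1583.

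[6] GLORIA, A. and OTTO, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* **39** 779–856.

[7] IOFFE, D. and VELENIK, Y. (2012). Crossing random walks and stretched polymers at weak disorder. *Ann. Probab.* **40** 714–742.

[8] IOFFE, D. and VELENIK, Y. (2012). Self-attractive random walks: The case of critical drifts. *Comm. Math. Phys.* **313** 209–235.

[9] IOFFE, D. and VELENIK, Y. (2012). Stretched polymers in random environment. In *Probability in Complex Physical Systems*. Springer, Berlin. arXiv:1011.0266.

[10] KALUZA, T. (1928). Über die Koeffizienten reziproker Potenzreihen. *Math. Z.* **28** 161–170.

[11] KOSYGINA, E., MOUNTFORD, T. S. and ZERNER, M. P. W. (2011). Lyapunov exponents of Green's functions for random potentials tending to zero. *Probab. Theory Related Fields* **150** 43–59.

[12] LACOIN, H. (2010). New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* **294** 471–503.

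[13] MADRAS, N. and SLADE, G. (1993). *The Self-Avoiding Walk.* Birkhäuser, Boston.

[14] MOUNTFORD, T. and MOURRAT, J.-C. Lyapunov exponents of random walks in small random potential: The lower bound. *Comm. Math. Phys.* **323** (2013) 1071–1120. The upper bound: arXiv:1404.7051.

[15] MOURRAT, J.-C. (2012). Lyapunov exponents, shape theorems and large deviations for the random walk in random potential. *ALEA Lat. Am. J. Probab. Math. Stat.* **9**. arXiv:1106.3995.

[16] MUKHERJEE, C. and VARADHAN, S. R. S. (2020). Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times. *Comm. Pure Appl. Math.* **73** 350–383.

[17] SZNITMAN, A.-S. (1998). *Brownian Motion, Obstacles and Random Media.* Springer, Berlin.

[18] TALAGRAND, M. (1996). A new look at independence. *Ann. Probab.* **24** 1–34.

[19] ZERNER, M. P. W. (1998). Directional decay of the Green's function for a random nonnegative potential on $\mathbb Z^d$. *Ann. Appl. Probab.* **8** 246–280.

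[20] ZYGOURAS, N. (2009). Lyapounov norms for random walks in low disorder and dimension greater than three. *Probab. Theory Related Fields* **143** 615–642.

[21] ZYGOURAS, N. (2013). Strong disorder in semidirected random polymers. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 753–780. arXiv:1009.2693.
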